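# Planar Mimicking Networks of Quadratic Size for Terminals on Few Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mimicking network of a graph $G$ with $k$ terminals is a graph with the same terminals and the same minimum cut value for every bipartition of them. Krauthgamer and Rika showed that if $G$ is planar and $\gamma$ faces cover its terminals, then size $O(\gamma 2^{2\gamma}k^4)$ suffices. We determine the optimal dependence on $k$ for every $\gamma$.

Our main result is a planar mimicking network of size $O(\gamma^4\log^2(2\gamma)\,2^{2\gamma}(k-\gamma+1)^2)$. A quadratic bound was previously known only for $\gamma=1$. Our second result is that $\Omega(2^{\gamma}(k-\gamma+1)^2)$ edges are sometimes necessary, so the optimal size is $2^{\Theta(\gamma)}(k-\gamma+1)^2$. Our third result is that for $\gamma=1$ there is a mimicking network that is a minor of $G$ and has at most $\binom k2$ edges. This number is exactly optimal, and the best previous bound for minors was $O(k^4)$.

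## 1 Introduction

When only a few vertices of a large network matter, it is natural to replace the network by a small one that behaves identically on those vertices. We study how small the replacement can be when the network is planar and the behavior to be preserved is the value of minimum cuts.

A *$k$-terminal network* $G=(V,E,T,c)$ is an undirected graph with capacities $c:E\to\mathbb R_+$ and a set $T\subseteq V$ of $k\ge2$ terminals. For $\emptyset\ne S\subsetneq T$, a cut is *$S$-separating* if one of its sides meets $T$ exactly in $S$. We write $\operatorname{mincut}_G(S)$ for the least capacity of such a cut.

**Definition 1.1** ([HKNR98]). A network $H$ with terminal set $T$ is a *mimicking network* of $G$ if $\operatorname{mincut}_H(S)=\operatorname{mincut}_G(S)$ for all $S$. Its *size* is its number of vertices. It is a *minor* mimicking network if its underlying graph arises from $G$ by deletions and contractions that neither delete nor merge terminals. Its capacities may be chosen freely.

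Planar networks can require $2^{k-2}$ edges [KPZ17], so polynomial bounds need a further parameter. The *terminal face cover* $\gamma=\gamma(G)$ of a plane network is the least number of faces whose boundaries contain all the terminals. Krauthgamer and Rika [KR17, Corollary 4.7] obtained size $O(\gamma2^{2\gamma}k^4)$. Goranci, Henzinger and Peng [GHP17] obtained a planar network of size $O(k^2)$ when $\gamma=1$. Extending their method to a bounded number of faces was posed as an open problem in [Gor19].

**Our approach.** In [KR17] the minimum cuts are assembled from about $2^\gamma k^2$ paths of the dual graph, and the factor $k^4$ counts the crossings between these paths. We avoid paying for these crossings by redrawing the network. We decompose its capacities into curves whose homotopy classes alone guarantee that no cut is too cheap. We then move these curves and the dual paths together, without increasing the number of crossings between the two families, until everything fits in one small grid.

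### 1.1 Main Results and Techniques

Table 1 compares our bounds with the earlier ones.

**Redrawing the network.** Cut the sphere open along arcs that connect the $\gamma$ faces. We give an explicit rule for where each curve should cross each arc: rank both of its ends among the ends of the dual paths, and add the two ranks. The number of positions used therefore depends on the number of *ends* of dual paths, which is linear in $k$, although the number of paths is quadratic.

- **Upper bound.** Every planar network has a planar mimicking network with $O(\gamma^4\log^2(2\gamma)\,2^{2\gamma}(k-\gamma+1)^2)$ vertices and edges; see Corollary 3.3.

**Multiplying the known lower bounds.** The bounds $\Omega(k^2)$ of [KR13] and $2^{k-2}$ of [KPZ17] come from different networks. We combine the two effects in one network.

- **Lower bound.** Some planar networks with terminal face cover at most $\gamma$ need $\Omega(2^\gamma(k-\gamma+1)^2)$ edges in every mimicking network; see Theorem 4.1.

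**Additional results.** For one face we find the exact answer, and it is attained by a minor.

- **One face.** If $\gamma=1$, there is a minor mimicking network with at most $\binom k2$ edges, and this is optimal. The same upper bound holds for distance-preserving minors; see Theorem 5.1 and Corollary 5.2.

| Graphs | Bound | Minor | Reference |
|---|---|---|---|
| Planar | $O(k2^{2k})$ | yes | [KR17] |
| Planar, $\gamma$ faces | $O(\gamma2^{2\gamma}k^4)$ | yes | [KR17] |
| Planar, $\gamma$ faces | $O(\gamma^4\log^2(2\gamma)2^{2\gamma}(k-\gamma+1)^2)$ | no, but planar | Corollary 3.3 |
| Planar, $\gamma=1$ | $O(k^4)$ | yes | [KR17] |
| Planar, $\gamma=1$ | $O(k^2)$ | no, but planar | [GHP17] |
| Planar, $\gamma=1$ | $\binom k2$ edges, optimal | yes | Theorem 5.1 |
| Planar, $\gamma=1$ | $\Omega(k^2)$ edges | | [KR13], lower bound |
| Planar | $2^{k-2}$ edges | | [KPZ17], lower bound |
| Planar, $\gamma$ faces | $\Omega(2^\gamma(k-\gamma+1)^2)$ edges | | Theorem 4.1, lower bound |

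*Table 1: Bounds for mimicking networks of planar graphs.*

**What remains open.** The ratio between our upper and lower bounds does not depend on $k$, but we do not close the gap between $2^{\gamma}$ and $2^{2\gamma}$. For $\gamma\ge2$ our network is planar but need not be a minor of $G$, so the bound of [KR17] remains the best one for minors. Our upper bound is asymptotically smaller than theirs once $k\gg\gamma^{3/2}\log(2\gamma)$, and never exceeds it by more than a factor $O(\gamma\log^2(2\gamma))$. We make no claims about running time.

### 1.2 Related Work

**Cut sparsification.** For general graphs the known upper bounds are doubly exponential in $k$ [HKNR98]. If a factor $1+\epsilon$ is tolerated, planar networks have cut sparsifiers of near-linear size [CT24].

**Distance sparsification.** Every graph has an exact distance-preserving minor of size $O(k^4)$, and grids need $\Omega(k^2)$ [KNZ14]. The result closest to ours is by Li, Tan and Zhang [LTZ25], who construct exact planar *distance* emulators of size $O(\gamma^2k^2)$ from a few critical shortest paths and a linear program. The reduction from cuts to distances described in [KR17] creates about $\gamma2^\gamma k^2$ terminals when $\gamma\geq 2$, so it does not turn that result into a quadratic bound for cuts. Chen, Pylyavskyy and Tan [CPT26] characterize the edge-minimum realizations of one-face metrics.

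**Tools we borrow.** Splitting minimum cuts into dual paths between the terminal faces is from [KR17]. The curve decomposition of Section 2 is due to Schrijver [Sch91] and de Graaf and Schrijver [GS97]. The half-grid appears in [GHP17, CO20], and its L-shaped routing in [CO20]. Exchange arguments that bound crossings, and $\mathbb Z_2$-homology covers, were used for minimum cuts in [CEN09, EN11]. Section 4 uses the dimension argument of [KR13] and adapts the construction of [KPZ17]. Section 5 uses a weighted form of Truemper's observation [Tru89] that Y–Δ moves commute with taking minors.

### 1.3 Preliminaries

Until Corollary 3.3, and in the proofs of the two theorems leading to it, we assume that $G$ is connected, that its capacities are positive integers, and that each $S$ has a unique minimum $S$-separating cutset $E_S$. For edge sets, $+$ denotes symmetric difference.

**The surface.** Draw $G$ on the sphere and assign each terminal to one of the $\gamma$ covering faces. From each of these faces remove an open disk, called a *hole*, whose boundary meets $G$ exactly in the terminals assigned to that face. Call the remaining surface $\Sigma$. A graph is *drawn in $\Sigma$* if it is embedded there and meets $\partial\Sigma$ exactly in $T$.

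A *gap* is a component of $\partial\Sigma\setminus T$, and we fix one *gap point* in each gap. A gap is *proper* if its hole has at least two terminals. There are at most $2(k-\gamma)$ proper gaps.

A *curve* is a closed curve or a path with endpoints on $\partial\Sigma$. Homotopies keep endpoints fixed. A union of closed curves on the sphere *separates* two points if a generic path between them crosses it an odd number of times. This property is invariant under homotopies that avoid the two points.

**The dual graph.** The graph $G^*$ has a vertex in each component of $\Sigma\setminus G$ and an edge crossing each edge of $G$. It is connected, and we identify each edge with its dual. Each gap borders its own component, whose vertex we join to the gap point by a *stub*.

An edge set $Y$ with all degrees even in $G^*$ two-colors the sphere. Call $Y$ *trivial* if all holes get the same color. Equivalently, $Y$ is null-homologous mod 2 in $\Sigma$, or $Y$ is the cutset of a set of non-terminals. The trivial sets have codimension at most $\gamma-1$ in the space of even sets.

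**Basic curves.** In $G^*$, the set $E_S$ has odd degree only at vertices of proper gaps. Fix a partition of each $E_S$ into simple cycles and simple paths that join the vertices of two distinct proper gaps. Extend the paths by their stubs. We call all these cycles and paths *basic curves*. Every basic curve $P$ satisfies

$$c(P)<c(P+Y)\qquad\text{for every nonempty trivial }Y. \tag{1}$$

Indeed, if $P$ is a part of $E_S$, then $E_S+Y$ is another $S$-separating cutset, so $c(E_S)<c(E_S+Y)\le c(E_S)-c(P)+c(P+Y)$.

## 2 Decomposing a Network into Walls

In this section we encode the lower bounds on all the cuts of $G$ by homotopy classes.

Let $\operatorname{mincr}(C,D)$ be the least number of intersections between curves freely homotopic to the closed curves $C$ and $D$. For an embedded graph $F$, let $\operatorname{mincr}(F,D)$ be the least number of intersections of $F$ with a curve that is freely homotopic to $D$ and avoids the vertices. Intersections are counted with multiplicity.

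**Theorem 2.1** ([GS97]). *The edges of an Eulerian graph $F$ embedded on a triangulable surface can be decomposed into closed walks $C_1,\dots,C_m$ such that $\operatorname{mincr}(F,D)=\sum_i\operatorname{mincr}(C_i,D)$ for every closed curve $D$.*

**Lemma 2.2 (Walls).** *There is a finite family of walks in $G$, called walls, each closed or joining two possibly equal terminals, with the following properties.*

1. *The walls traverse each edge $e$ exactly $2c(e)$ times in total.*
2. *Let $H$ be any graph drawn in $\Sigma$, and replace each wall by a homotopic walk in $H$. Then the new walks traverse every $S$-separating cutset of $H$ at least $2\operatorname{mincut}_G(S)$ times.*

*Proof.* Fix $B>2c(E)$. Replace each edge $e$ by $2c(e)$ parallel edges. Near each terminal $t$, inside its hole, puncture the sphere at two points $p_t,p'_t$. Attach to $t$ a set of $B$ nested loops around $p_t$ and another around $p'_t$.

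The resulting graph $F$ is Eulerian. Apply Theorem 2.1 to it on the punctured sphere. Cut the walks $C_i$ at their visits to terminals and discard the loops. The remaining pieces are the walls, and Property 1 holds.

For Property 2, add the same loops to $H$ and reassemble the new walks into closed walks $C_i'$ homotopic to $C_i$. Let $W\subseteq V(H)$ satisfy $W\cap T=S$. Take a thin neighborhood of the union of $H[W]$ and the closed disks bounded by the loops at terminals of $S$. Its boundary consists of closed curves $D_1,\dots,D_p$. Together they cross each edge of the cutset of $W$ once, and no other edge. Hence the number of traversals of this cutset is at least

$$\sum_{i,j}\operatorname{mincr}(C_i,D_j)=\sum_j\operatorname{mincr}(F,D_j).$$

Let $D_j'$ attain $\operatorname{mincr}(F,D_j)$. If the sum is at least $B$, we are done.

Otherwise fix $t$ and $j$. The curve $D_j'$ misses some loop around $p_t$ and some loop around $p'_t$. Being connected, it is disjoint from at least one of the two disks these loops bound. So it does not separate $t$ from the puncture in that disk. It also does not separate $p_t$ from $p_t'$, because $D_j$ does not. Thus it does not separate $t$ from $p_t$.

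Consequently $\bigcup_jD_j'$ separates two terminals exactly when one is in $S$ and the other is not. It therefore defines an $S$-separating cut of $G$, and it meets all $2c(e)$ copies of every edge $e$ of that cut. ∎

## 3 Mimicking Networks for Planar Graphs with Bounded $\gamma(G)$

A *cut system* $\mathcal E$ is a set of $\gamma-1$ disjoint simple arcs, with endpoints on $\partial\Sigma$ other than terminals and gap points, that cut $\Sigma$ into a disk $D$. The *word* of a curve lists the arcs it crosses, with directions, after cancelling consecutive opposite crossings of the same arc. For closed curves the word is cyclic. Curves with the same endpoints and the same word are homotopic.

The universal cover of $\Sigma$ consists of copies of $D$, called *cells*, glued along lifts of the arcs in the pattern of a tree. Adding the ends of this tree turns the cover into a closed disk, whose boundary we call *the circle*.

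A *strand* is a lift of a curve that is not null-homotopic. It has two distinct *ends* on the circle, which are unchanged by homotopies. If the curve crosses $\mathcal E$ exactly as its word prescribes, then a strand crosses a lifted arc once if that arc separates its ends, and otherwise does not cross it.

For a lift $\tilde e$ of an arc $e$, let $Z(\tilde e)$ be the set of ends of those strands of basic curves whose two ends are separated by $\tilde e$. This set is finite, and its size does not depend on the lift. Define

$$z(\mathcal E)=\sum_{e\in\mathcal E}|Z(\tilde e)|.$$

An end shared by many strands is counted only once in $Z(\tilde e)$. This is the source of our saving.

**Theorem 3.1 (Redrawing).** *For every cut system $\mathcal E$, the network $G$ has a mimicking network drawn in $\Sigma$ with at most $(k+2\gamma+4z(\mathcal E))^2$ vertices and at most as many edges.*

**Theorem 3.2 (Counting ends).** *There is a cut system with $z(\mathcal E)=O(\gamma^2\log(2\gamma)\,2^\gamma(k-\gamma+1))$.*

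We prove these theorems in Sections 3.1 and 3.2. Together they give the main result.

**Corollary 3.3.** *Every planar $k$-terminal network $G$ with $\gamma=\gamma(G)$ has a planar mimicking network with*

$$O\big(\gamma^4\log^2(2\gamma)\,2^{2\gamma}\,(k-\gamma+1)^2\big)$$

*vertices and edges, whose terminals are covered by at most $\gamma$ faces.*

*Proof.* Under the assumptions of Section 1.3, combine the two theorems and use $k\le\gamma(k-\gamma+1)$.

In general, first connect $G$ by edges of capacity zero, which splits no face. Then approximate its capacities by positive rationals for which all edge sets have distinct capacities. After scaling, each approximation satisfies the assumptions.

The resulting mimicking networks have bounded size, so infinitely many of them share one underlying graph. Truncating their capacities at $c(E)+1$ does not affect the minimum cuts once the approximation is close enough. A subsequence of the truncated capacities converges. Minimum cut values are continuous in the capacities, so the limit mimics $G$. ∎

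### 3.1 Proof of Theorem 3.1

Replace each null-homotopic wall by a constant walk. We redraw all other walls and all basic curves, keeping their endpoints and words. We first choose where they cross the arcs, and then draw them inside $D$.

**Positions on the arcs.** Orient a lift $\tilde e$ from "bottom" to "top". Its endpoints split the circle into a left side and a right side, and we order each side from bottom to top. Let $Z^L$ and $Z^R$ be the parts of $Z(\tilde e)$ on the two sides. For a strand $a$ with ends $a^L$ on the left and $a^R$ on the right, define

$$\pi_{\tilde e}(a)=\sum_{\zeta\in Z^L}\operatorname{sgn}(a^L,\zeta)+\sum_{\zeta\in Z^R}\operatorname{sgn}(a^R,\zeta). \tag{2}$$

Here $\operatorname{sgn}(u,v)$ is $1$, $0$ or $-1$ according to whether $u$ is above, equal to or below $v$.

This rule is invariant under deck transformations, and reversing $\tilde e$ negates all its values. It therefore assigns a value to each crossing of a curve with $e$, and the induced order along $e$ does not depend on the orientation.

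Identify the interior of $e$ with the real line. The *portals* of $e$ are the $2|Z(\tilde e)|+1$ integers of absolute value at most $|Z(\tilde e)|$.

- A wall crosses $e$ at the portal given by (2).
- Each basic curve is oriented arbitrarily. It crosses $e$ at the point given by (2), shifted by $\frac12$ toward the curve's right-hand side.

**The drawing inside $D$.** The boundary of $D$ contains the terminals and two copies of each portal. These are $n\le k+2\gamma+4z(\mathcal E)$ points. Identify $D$ with the half-plane $\{(x,y):x\le y\}$ together with a point at infinity, so that these points are $(1,1),\dots,(n,n)$ and no curve uses the point at infinity.

For real $u<v$, the *hook* $\Lambda(u,v)$ goes straight from $(u,u)$ to $(u,v)$ and then straight to $(v,v)$. Two hooks with four distinct endpoints cross once if their endpoints interleave, and are disjoint otherwise. Draw each passage of a curve through $D$ as a hook.

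The hooks of walls run along the half-grid with vertex set $\{(i,j):1\le i\le j\le n\}$. The hooks of basic curves have non-integer endpoints, so they avoid the vertices of the half-grid.

Let $H$ be the half-grid with the two copies of each portal identified. It is drawn in $\Sigma$ and has at most $n^2$ vertices and at most $n^2$ edges. Give each edge a capacity equal to half the number of times the redrawn walls traverse it.

Call two strands *linked* if their four ends are distinct and interleave on the circle.

**Lemma 3.4.** *After redrawing, a strand $r$ of a wall and a strand $b$ of a basic curve cross at most once, and they cross only if they are linked.*

*Proof.* In each common cell, the strands cross exactly when their entry and exit points interleave. We distinguish three cases.

*The strands share an end.* Walls end at terminals and basic paths end at gap points, so both strands are lifts of closed curves. Their words are periodic, so they cross the same lifted arcs and share both ends. Rule (2) gives them equal values on every arc. The shift always puts $b$ on the same side of $r$, so they never cross.

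*The strands cross no common arc.* Then they have at most one common cell. If they have one, their entry and exit points in it have the same cyclic order as their ends, and the claim follows.

*The remaining case.* The strands have four distinct ends and cross common arcs $\tilde e_1,\dots,\tilde e_m$, listed from left to right. Orient all these arcs from bottom to top. Put $\alpha=\operatorname{sgn}(r^L,b^L)$ and $\beta=\operatorname{sgn}(r^R,b^R)$. The strands are linked exactly when $\alpha\ne\beta$.

Let $d_s\ne0$ be the position of $r$ on $\tilde e_s$ minus the position of $b$. The strands enter their first common cell in the order of their left ends, and leave their last common cell in the order of their right ends. So the number of crossings equals the number of sign changes in

$$\alpha,\ d_1,\ \dots,\ d_m,\ \beta. \tag{3}$$

Let $I^L$ be the closed interval between $r^L$ and $b^L$, which lies to the left of $\tilde e_1$. Give its endpoints weight 1 and its interior points weight 2. Let $A_s$ be the total weight of $Z(\tilde e_s)\cap I^L$. Define $B_s$ in the same way from the right ends. By (2),

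$$d_s=\alpha A_s+\beta B_s+\eta,$$

where $\eta\in\{\pm\frac12\}$ does not depend on $s$. Both ends of $b$ belong to $Z(\tilde e_s)$, so $A_s,B_s\ge1$.

A strand that has an end in $I^L$ and crosses $\tilde e_{s+1}$ also crosses $\tilde e_s$. Hence $A_s$ is non-increasing in $s$. By symmetry, $B_s$ is non-decreasing.

If $\alpha=\beta$, every $d_s$ has sign $\alpha$, and (3) has no sign change. If $\alpha=-\beta$, then $\alpha d_s=A_s-B_s+\alpha\eta$ is non-increasing, and (3) has exactly one sign change. ∎

**Completing the proof.** Lemma 2.2(2) gives $\operatorname{mincut}_H(S)\ge\operatorname{mincut}_G(S)$. It remains to prove the reverse inequality.

Crossings in $\Sigma$ between a wall and a basic curve correspond to deck-orbits of crossings between their strands. By Lemma 3.4, the new drawing has at most one crossing for each orbit of linked pairs, and no other crossings. The original drawing has at least one for each such orbit, since linked strands must cross. By Lemma 2.2(1), a basic curve $P$ therefore crosses the walls at most $2c(P)$ times after redrawing.

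Consider the basic curves that partition $E_S$. Each hole has an even number of their endpoints. Join these endpoints in pairs inside the holes. The resulting closed curves separate two terminals exactly when one is in $S$ and the other is not.

This property survives the redrawing, which is a homotopy. So the redrawn curves define an $S$-separating cut of $H$ and cross each of its edges. The capacity of this cut is at most $\frac12\sum_P2c(P)=c(E_S)$. Theorem 3.1 follows. ∎

### 3.2 Proof of Theorem 3.2

If $\gamma=1$ the cut system is empty, so assume $\gamma\ge2$. We first make the words of basic curves short, and then show that few distinct words start at any one gap.

**Lemma 3.5.** *There is a cut system in which every basic curve has a word of length at most $L=2\gamma(\lceil\log_2\gamma\rceil+1)$.*

*Proof.* Choose the vertex of one gap on each hole. We connect these $\gamma$ vertices by a tree $\tau\subseteq G^*$, starting with the forest in which they are isolated.

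In round $s$, contract the components of the current forest. Let $A$ be the set of contracted nodes, omitting one if their number is odd. Add to the forest a minimum-capacity edge set $J_s$ whose odd-degree nodes in the contracted graph are exactly $A$.

The set $J_s$ is acyclic in the contracted graph, so we still have a forest. Its number of components is at least halved, up to rounding. After at most $\lceil\log_2\gamma\rceil$ rounds we obtain $\tau=\bigcup_sJ_s$.

Let $\kappa_s$ be the number of components of $J_s$ as a subgraph of $G^*$. Each of them joins at least two components of the previous forest, so $\sum_s\kappa_s\le\gamma-1$.

Let $P$ be a basic curve, and suppose that $P\cup J_s$ contains a nonempty trivial set $Y$. By (1),

$$c(Y\cap P)<c(Y\setminus P)\le c(Y\cap J_s).$$

Adding $Y$ to $J_s$ preserves all degree parities in the contracted graph. So the minimality of $J_s$ gives

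$$c(Y\cap J_s)\le c(Y\setminus J_s)\le c(Y\cap P),$$

a contradiction. Hence the cycle space of $P\cup J_s$ has dimension at most $\gamma-1$, and its Euler characteristic satisfies $\chi(P\cup J_s)\ge2-\gamma$. The forest $P\cap J_s$ therefore has

$$\chi(P)+\chi(J_s)-\chi(P\cup J_s)\le\gamma-1+\kappa_s$$

components. Summing over the rounds shows that $P\cap\tau$ has at most $L/2$ components.

Join each of the $\gamma$ chosen vertices to its gap by a new stub that avoids the gap point. Take a thin neighborhood of the resulting tree. Its frontier in $\Sigma$ consists of $\gamma$ disjoint arcs, which cut $\Sigma$ into two disks. Discarding one arc leaves a cut system. The curve $P$ crosses the frontier at most twice for each component of $P\cap\tau$. ∎

Fix this cut system from now on.

**Lemma 3.6.** *The basic paths that start at a given gap point $g$ have at most $4\gamma2^\gamma$ distinct words.*

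*Proof.* Let $\hat\Sigma$ be the $\mathbb Z_2$-homology cover of $\Sigma$. It has $2^{\gamma-1}$ sheets, so $\chi(\hat\Sigma)=(2-\gamma)2^{\gamma-1}$. Two paths with the same endpoints, lifted from a common start, have a common end exactly when their sum is null-homologous.

Choose one basic path for each word, and lift them all from one point above $g$. We claim that the lifts form a tree. Suppose the lifts of $P$ and $P'$ reach a common vertex along different initial parts $Q$ and $Q'$. Then $Y=Q+Q'$ is nonempty and trivial. Applying (1) to $P$ gives $c(Q)<c(Q')$, and applying it to $P'$ gives the opposite inequality. This proves the claim. We can therefore perturb the lifts into simple arcs that are disjoint except at their start.

The endpoints of the cut system divide $\partial\Sigma$ into $2(\gamma-1)$ segments. In each segment, shrink a subinterval containing all its gap points to a single marked point. The cover then has $M=2(\gamma-1)2^{\gamma-1}$ marked points, with at least one on each boundary component.

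Sliding an endpoint within a segment does not change a word. So our arcs are pairwise non-homotopic arcs between marked points, with disjoint interiors, and at most one of them is null-homotopic. The others extend, up to homotopy, to a triangulation whose vertices are the marked points. By Euler's formula this triangulation has $2M-3\chi(\hat\Sigma)=(7\gamma-10)2^{\gamma-1}$ edges, including the boundary edges. The lemma follows. ∎

**Completing the proof.** Consider an end in $Z(\tilde e)$ that comes from a basic path. It is determined by its gap point $g$ and by the word read from that end up to and including $\tilde e$. This word is a nonempty prefix of the word of a basic path starting at $g$, and its last letter identifies $e$. By Lemmas 3.5 and 3.6, such ends contribute at most $2(k-\gamma)\cdot4\gamma2^\gamma\cdot L$ to $z(\mathcal E)$.

By (1), two distinct basic cycles are never homologous mod 2, so there are at most $2^{\gamma-1}$ basic cycles. Each contributes at most two ends for each letter of its word. Altogether,

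$$z(\mathcal E)\le 8(k-\gamma)\gamma2^\gamma L+2^\gamma L,$$

and Theorem 3.2 follows. ∎

## 4 A Lower Bound for Planar Graphs with Bounded $\gamma(G)$

**Theorem 4.1.** *For all $k>\gamma\ge1$ there is a planar $k$-terminal network with terminal face cover at most $\gamma$, every mimicking network of which has at least $2^{\gamma-1}\lfloor(k-\gamma+1)/2\rfloor^2$ edges.*

For $k=\gamma$, apply the theorem with $\gamma-1$ in place of $\gamma$. This gives $\Omega(2^\gamma(k-\gamma+1)^2)$ over the whole range. For planar mimicking networks the same order of growth holds for the number of vertices, since parallel edges can be merged.

We use the dimension argument of [KR13] in the following form.

**Lemma 4.2.** *Fix $S_1,\dots,S_r\subset T$. Suppose that, as $G$ ranges over a family of networks, the vectors $(\operatorname{mincut}_G(S_i))_{i\le r}$ cover a nonempty open subset of $\mathbb R^r$. Then some member of the family has no mimicking network with fewer than $r$ edges.*

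*Proof.* Ignoring isolated non-terminals, there are finitely many graphs with fewer than $r$ edges. For each of them, the vector of cut values is a piecewise linear function of fewer than $r$ capacities, so its image has measure zero. ∎

### 4.1 Proof of Theorem 4.1

**Construction.** Put $n=\gamma-1$ and $m=\lfloor(k-n)/2\rfloor$. We draw a plane graph $\Gamma$ in a rectangle. Place $m$ *sources* on the left side and $m$ *targets* on the right side. For $s=1,\dots,n$, place a column of $m2^s$ horizontal edges, called *gates*. Number the sources, the targets and each column from top to bottom.

The columns divide the rectangle into strips $1,\dots,n+1$. In each strip, join every vertex on its left to every vertex on its right by a straight segment, and turn the crossings into vertices.

Let $G$ have a vertex for each region of the rectangle minus $\Gamma$, and an edge dual to each edge of $\Gamma$. Its terminals are the $2m$ regions along the boundary of the rectangle and, for each $s$, the region $u_s$ between the two middle gates of column $s$. The first $2m$ terminals lie on one face of $G$, so $\gamma(G)\le\gamma$. If $k-n$ is odd, attach one more terminal to the top region inside that face, and always keep it on the same side as the top region.

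**Capacities.** Consider strip $s\le n$ and either half, upper or lower, of column $s$. Let $\ell(i,j)$ be the Euclidean distance from the $i$-th vertex on the left of the strip to the left endpoint of the $j$-th gate of that half. Both indices range over $1,\dots,m2^{s-1}$.

By the triangle inequality, $\ell(i,j)-\ell(i,j+1)$ is strictly increasing in $i$. Choose nonnegative *tolls* $w(j)$ with

$$\ell(j,j)-\ell(j,j+1)<w(j+1)-w(j)<\ell(j+1,j)-\ell(j+1,j+1).$$

Then, for every $i$, the function $j\mapsto\ell(i,j)+w(j)$ has its unique minimum at $j=i$.

An edge in strip $s$ gets capacity $\lambda_s$ times its Euclidean length. A gate in column $s$ gets capacity $B$ plus $\lambda_s$ times its toll. Here $B\gg\lambda_1\gg\dots\gg\lambda_{n+1}>0$.

**Analysis.** Fix a source $i$, a target $j$, and a choice $x\in\{0,1\}^n$ of one half of each column. Let $\Pi(i,x,j)$ be the following path in $\Gamma$. It starts at source $i$. From the $y$-th left vertex of strip $s\le n$ it goes straight to the $y$-th gate of half $x_s$ and crosses it. In the last strip it goes straight to target $j$. Let $S$ be the set of terminals above this path.

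Every $S$-separating cutset has odd degree in $\Gamma$ exactly at source $i$ and target $j$, so it contains a path between them. It also contains a gate from half $x_s$ of each column $s$. Indeed, these gates form a path in $G$ from $u_s$ to the top or bottom terminal, and that terminal is on the other side of the cut.

Since $B$ is large, a minimum cutset contains exactly one gate in each column. By the triangle inequality it is the polygonal path through these gates. Since the $\lambda_s$ decrease rapidly, the tolls force the gates one column at a time. Thus $\Pi(i,x,j)$ is the unique minimum cutset.

The vertex at which $\Pi(i,x,j)$ enters the last strip determines $(i,x)$. Hence its last segment contains an edge used by none of the other paths, and the $m^22^n$ cutsets have linearly independent incidence vectors. They remain the unique minimum cutsets under small changes of the capacities, so their values cover an open set. Lemma 4.2 completes the proof. ∎

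## 5 Minor Mimicking Networks for One Face

**Theorem 5.1.** *Every planar $k$-terminal network with $\gamma=1$ has a minor mimicking network with at most $\binom k2$ edges. For every $k\ge 2$, some such network has no mimicking network with fewer edges.*

We use the following result of [CGV96, CIM98]. A connected graph drawn in a disk, with $k$ terminals on the boundary, can be transformed into a graph with at most $\binom k2$ edges by these moves:

- deleting a loop or a pendant non-terminal;
- merging parallel edges, or merging two edges in series at a non-terminal;
- exchanging a triangle with a three-edge star whose center is a non-terminal, in either direction.

*Proof.* We may treat each connected component of $G$ separately.

Each move preserves the terminal cut values under suitable nonnegative capacities, as in [GHP17]. Parallel capacities add, and series capacities are replaced by their minimum. A triangle on $a,b,d$ becomes a star whose leg at $a$ has capacity $c_{ab}+c_{ad}$, and similarly for the other legs. Conversely, first lower each leg of a star to at most the sum of the other two. Then give the edge $ab$ capacity $(c_a+c_b-c_d)/2$, and similarly for the other edges.

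Let $G=G_0,G_1,\dots,G_r$ be the sequence of graphs, so that $G_r$ mimics $G$ and has at most $\binom k2$ edges. We show by backward induction that each $G_i$ has a weighted minor with these two properties. For moves of the first two kinds, $G_{i+1}$ is a minor of $G_i$, and the step is immediate.

Otherwise, $G_i$ and $G_{i+1}$ differ in a gadget on three vertices $a,b,d$. Take the given minor of $G_{i+1}$, and perform the same operations on the edges of $G_i$ outside the gadget. It remains to replace the weighted minor $Q$ of one gadget by an equivalent weighted minor of the other, with no more edges and the same identifications among $a,b,d$.

If $Q$ is the whole gadget, use the formulas above. If not, $Q$ is a minor of a gadget with one edge deleted or contracted, and one of the following applies.

- The triangle with $ab$ deleted is the star with its leg at $d$ contracted.
- The triangle with $ab$ contracted is, after merging the parallel edges, the star with its legs at $a$ and $b$ contracted.
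- The star with its leg at $d$ deleted is, after merging the series edges, the triangle with $ad$ and $bd$ deleted.

Any further operations on a parallel or series pair amount to keeping, deleting or contracting the merged edge. This completes the induction and proves the upper bound.

For the lower bound, place $t_1,\dots,t_k$ on a circle and draw all the chords, turning their crossings into vertices. Give every edge of the chord $t_it_j$ capacity $\mu_{ij}>0$. Let gap $i$ lie between $t_i$ and $t_{i+1}$, with indices mod $k$.

Two gaps $a\neq b$ split the terminals into two intervals. The minimum cut value $\Delta(a,b)$ between these intervals is the total weight of the chords joining them. Indeed, those chords carry a flow of this value, and a generic segment between the two gaps crosses exactly those chords. With $\Delta(a,a)=0$, we have

$$2\mu_{ij}=\Delta(i-1,j-1)+\Delta(i,j)-\Delta(i-1,j)-\Delta(i,j-1).$$

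So the $\binom k2$ values $\Delta(a,b)$ are an invertible linear image of $\mu$, and Lemma 4.2 applies. ∎

**Corollary 5.2.** *Every planar graph with nonnegative edge lengths and $k$ terminals on one face has a minor with at most $\binom k2$ edges that, under suitable lengths, preserves all terminal distances exactly.*

*Proof.* Repeat the upper-bound proof with lengths. Series lengths add, and parallel lengths are replaced by their minimum. A star with legs $\ell_a,\ell_b,\ell_d$ is equivalent to the triangle whose side $ab$ has length $\ell_a+\ell_b$, and similarly for the other sides. Every triangle has this form after each side is lowered to at most the sum of the other two. ∎

For one face, this replaces the $O(k^4)$ bound of [KNZ14] by $O(k^2)$, which matches their lower bound.
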